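\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\imag}{Im}
\newcommand{\HT}{\mathbf{H}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\mean}[1]{\left\langle #1\right\rangle}

\title{Uniqueness, Convexity and Sharp Asymptotics of the\\ Highest Wave for the Burgers-Hilbert equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the even periodic traveling waves of the Burgers-Hilbert equation with one crest per period form a single curve, which joins the zero solution to a highest wave. This highest wave is unique and strictly convex. We obtain its asymptotic expansion at the cusp to all orders, the second term being of size $|x|\log\log(1/|x|)$. The proof rests on analytic continuation and needs no computer assistance.
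\end{abstract}

\section{Introduction}

On $\T=\mathbb R/2\pi\mathbb Z$, consider the Burgers-Hilbert equation
\begin{equation}\label{eq:BH}
f_t+ff_x=\HT[f],\qquad
\HT[f](x)=\frac1{2\pi}\,p.v.\!\int_{-\pi}^{\pi}\cot\Big(\frac{x-y}{2}\Big)f(y)\,dy .
\end{equation}
It models the boundary of a vortex patch \cite{MW} and waves on a vorticity front \cite{BH}. Small solutions have an enhanced lifespan \cite{HI}, smooth solutions can form singularities \cite{CCG}, and weak solutions on the line exist globally \cite{BN}. We refer to \cite{Hunter} for a survey.

A traveling wave $f(x,t)=\varphi(x-ct)$ satisfies
\begin{equation}\label{eq:wave}
\tfrac12\big((\varphi-c)^2\big)'=\HT[\varphi],
\end{equation}
which we understand in the sense of distributions. The same constant can be added to $\varphi$ and $c$, so we normalize $\varphi$ to have zero mean. We call a solution $(\varphi,c)$ a \emph{monotone wave} if $\varphi\in C(\T)$ is nonconstant, even and nonincreasing on $[0,\pi]$. It is a \emph{highest} wave if $\varphi(0)=c$.

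A branch of smooth waves $\varphi=\epsilon\cos x+\mathcal O(\epsilon^2)$ bifurcates from $(\varphi,c)=(0,1)$, and Hunter \cite{Hunter} suggested that it terminates in a highest wave. Castro, C\'ordoba and Zheng \cite{CCZ} followed the branch up to $\epsilon\approx0.23$. Dahne and G\'omez-Serrano \cite{DGS} constructed a wave with
\begin{equation}\label{eq:DGS}
\varphi(x)=c-\frac1\pi|x|\log\frac1{|x|}+\mathcal O\Big(|x|\sqrt{\log(1/|x|)}\Big)
\end{equation}
by a computer-assisted fixed point argument, and remarked that they did not expect the remainder to be sharp. More recently, Castro, G\'omez-Serrano and Pascual-Caballo \cite{CGP} constructed a smooth wave of large amplitude, again with computer assistance, and proved a spectral instability result for it. To our knowledge it has remained open whether the branch reaches the wave \eqref{eq:DGS}, and whether that wave is monotone, convex or more than locally unique. We answer these questions and determine the remainder in \eqref{eq:DGS}.

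\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item A monotone wave with $c-\varphi(0)=\delta$ exists if and only if $0\le\delta<1$. For each such $\delta$ there is exactly one, denoted $(\varphi_\delta,c_\delta)$. In particular there is exactly one highest monotone wave.
\item The map $\delta\mapsto(\varphi_\delta,c_\delta)\in C(\T)\times\mathbb R$ is continuous on $[0,1)$ and real analytic on $(0,1)$, where the waves are smooth. As $\delta\to1$ it tends to $(0,1)$ along the local bifurcation branch.
\item The highest wave is real analytic on $(0,2\pi)$ and satisfies $\varphi_0''>0$ there.
\item Let $L=\log(1/|x|)$. There are a constant $b$ and polynomials $P_1,P_2,\dots$, with $P_1(y)=(y+2b)/4$, such that for every $N\ge0$, as $x\to0$,
\[
\varphi_0(x)=c_0-\frac{|x|}{\pi}\bigg(L+\frac12\log L+b+\sum_{j=1}^{N}\frac{P_j(\log L)}{L^{j}}+o(L^{-N})\bigg).
\]
\end{enumerate}
\end{theorem}

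The wave of \cite{DGS} is not known in advance to be monotone, so the next statement needs its own argument.

\begin{theorem}\label{thm:same}
The wave constructed in \cite{DGS}, normalized to have zero mean, is $\varphi_0$.
\end{theorem}

\begin{remark}
The remainder in \eqref{eq:DGS} is therefore asymptotic to $-\frac1{2\pi}|x|\log\log(1/|x|)$. We do not compute $b$. The computer-assisted bounds of \cite{DGS} are used for Theorem~\ref{thm:same} only, and Theorem~\ref{thm:main} is independent of them.
\end{remark}

For Stokes waves of greatest height, the corner at the crest was established in \cite{AFT}, the existence of a convex wave by Plotnikov and Toland \cite{PT2}, and uniqueness, with computer assistance, by Kobayashi \cite{Kob}. Global bifurcation yields highest waves for the Whitham equation \cite{EW} and, with a logarithmic cusp, for its bidirectional version \cite{EJC}. Computer-assisted constructions give a convex, locally unique highest Whitham wave \cite{EGV} and highest waves for the fractional KdV equations \cite{Dahne}. Ehrnstr\"om, M{\ae}hlen and Varholm \cite{EMV} found the leading term at the crest for a class of such equations which includes logarithmic kernels. Lien \cite{Lien} extended this to all derivatives for a range of power kernels.

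Our starting point is to read \eqref{eq:wave} as an ordinary differential equation in the complex plane. This device goes back to Lewy \cite{Lewy}, and Plotnikov and Toland \cite{PT1,PT2} used analytic continuation to study the Fourier coefficients and the convexity of Stokes waves. Here it shows that, for every monotone wave, $u=c-\varphi$ and $u^2$ are complete Bernstein functions of $\sin^2(x/2)$. Jensen's inequality then gives
\[
\frac1\pi\int_0^\pi\frac{1-\cos x}{u(x)}\,dx<1 .
\]
This is exactly the bound needed to close an estimate for the difference of two waves, weighted by $\cot(x/2)$. The estimate uses the classical product identity for $\HT$. Related weighted estimates appear in the study of blow-up for nonlocal transport equations \cite{CCF,SV}. We obtain uniqueness and nondegeneracy at once, and existence follows by continuation in $\delta$.

Section~\ref{sec:apriori} contains a priori bounds and Section~\ref{sec:cont} the analytic continuation. Uniqueness and existence are proved in Section~\ref{sec:unique}, convexity in Section~\ref{sec:convex}, and the expansion in Section~\ref{sec:asym}. Section~\ref{sec:proof} completes the proofs of the two theorems.

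\section{Reformulation and a priori bounds}\label{sec:apriori}

In terms of $u=c-\varphi$, equation \eqref{eq:wave} reads
\begin{equation}\label{eq:u}
\tfrac12(u^2)'=-\HT[u].
\end{equation}
A \emph{monotone solution} is a nonconstant even solution $u\in C(\T)$ of \eqref{eq:u} which is nondecreasing on $[0,\pi]$. We write $\mean{q}=\frac1\pi\int_0^\pi q\,dx$. Monotone solutions correspond to monotone waves through $c=\mean u$ and $\varphi=c-u$, and $\delta=u(0)$.

\begin{lemma}\label{lem:reg}
Let $u\in C(\T)$ solve \eqref{eq:u} and be positive on $(0,2\pi)$. Then $u\in C^\alpha(\T)$ for all $\alpha<1/2$, and $u\in C^\infty(0,2\pi)$. If $u(0)>0$, then $u\in C^\infty(\T)$.
\end{lemma}

\begin{proof}
Since $\HT[u]\in L^p$ for all $p<\infty$, we have $u^2\in C^{2\alpha}$ for $\alpha<1/2$. The inequality $|u(x)-u(y)|^2\le|u(x)^2-u(y)^2|$ gives $u\in C^\alpha$. On an open set where $u>0$, local $C^{k,\alpha}$ regularity of $u$ passes to $\HT[u]$. By \eqref{eq:u}, $u^2$ and hence $u$ are then locally $C^{k+1,\alpha}$, and we can iterate.
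\end{proof}

\begin{lemma}\label{lem:apriori}
Let $u$ be a monotone solution. Then $u>0$ on $(0,2\pi)$, and for some $\kappa>0$
\begin{equation}\label{eq:slope}
-\HT[u](x)\ge\kappa\sin x,\qquad u'(x)\ge\kappa\sin x\qquad(0<x<\pi).
\end{equation}
Moreover
\begin{equation}\label{eq:bounds}
\mean{(u-1)^2\cos x}=0,\qquad 0\le u(0)<1<u(\pi)<2\pi+1 .
\end{equation}
\end{lemma}

\begin{proof}
As in \cite[Lemma 2.1]{DGS}, an integration by parts gives, for almost every $x\in(0,\pi)$,
\[
-\HT[u](x)=\frac1\pi\int_0^\pi\log\bigg|\frac{\sin\frac{x+y}2}{\sin\frac{x-y}2}\bigg|\,du(y).
\]
Since $\sin^2\frac{x+y}2-\sin^2\frac{x-y}2=\sin x\sin y$, the logarithm is at least $\frac12\sin x\sin y$. The measure $du$ is positive, nonzero and has no atoms, so the first bound in \eqref{eq:slope} holds almost everywhere. Hence $u^2$ is strictly increasing on $[0,\pi]$. As $u$ is nondecreasing, this forces $u(0)\ge0$ and $u>0$ on $(0,\pi]$. Lemma~\ref{lem:reg} now applies, and both bounds in \eqref{eq:slope} hold everywhere after decreasing $\kappa$.

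Testing \eqref{eq:u} with $\sin x$ gives $\mean{uu'\sin x}=-\mean{u\cos x}=\mean{u'\sin x}$. Thus $\mean{(u-1)u'\sin x}=0$. This implies both $u(0)<1<u(\pi)$ and the identity in \eqref{eq:bounds}. Finally,
\[
\tfrac12\big(u(\pi)^2-u(0)^2\big)\le\sqrt\pi\,\|\HT[u]\|_{L^2(0,\pi)}\le\sqrt\pi\,\|u\|_{L^2(0,\pi)}\le\pi u(\pi),
\]
so $u(\pi)\le 2\pi+u(0)^2/u(\pi)<2\pi+1$.
\end{proof}

\section{Analytic continuation}\label{sec:cont}

In this section $u=c-\sum_{n\ge1}a_n\cos nx$ is a monotone solution. From now on $t$ denotes the imaginary part of $\zeta=x+it$. Let
\[
\Sigma=\{0<x<2\pi\},\qquad S=\{0<x<\pi,\ t>0\},\qquad F(\zeta)=c-\sum_{n\ge1}a_ne^{in\zeta}.
\]
The function $F$ is holomorphic for $t>0$ and has boundary values $u+i\HT[u]$. By Lemma~\ref{lem:reg} it is bounded and continuous for $t\ge0$, and smooth up to the segment $(0,2\pi)$. It is real on the vertical sides of $S$ and tends to $c$ as $t\to\infty$. The maximum principle and \eqref{eq:slope} give
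\begin{equation}\label{eq:Fsign}
\imag F<0\ \text{ in }S,\qquad F(\pi+it)\le u(\pi)\ \text{ for }t\ge0.
\end{equation}

\begin{proposition}\label{prop:cont}
The function $u$ extends holomorphically from $(0,2\pi)$ to $\Sigma$, with $u(\bar\zeta)=\overline{u(\zeta)}$, $u(2\pi-\zeta)=u(\zeta)$ and $|u(\zeta)|\le C(1+|t|)$. The extension is positive on the line $x=\pi$ and satisfies
\begin{equation}\label{eq:ode}
0<\arg u<\frac\pi2,\qquad \partial_t\big(\tfrac12u^2\big)=u-F\qquad\text{in }S.
\end{equation}
\end{proposition}

\begin{proof}
For each $x\in(0,2\pi)$, consider the initial value problem
\[
\partial_tV=1-\frac{F(x+it)}{V},\qquad V(x,0)=u(x).
\]
We have $|\partial_tV|\le1+\|F\|_\infty$ whenever $|V|\ge1$. Hence $|V|\le C(1+t)$ uniformly in $x$, and the solution continues as long as it stays away from zero.

Let $0<x<\pi$. Then
\[
\partial_t(\real V\,\imag V)=\imag V-\imag F .
\]
At $t=0$ the right side equals $-\HT[u](x)>0$, so $V$ enters the open first quadrant. While it is there, the product $\real V\,\imag V$ increases, by \eqref{eq:Fsign}. Thus $V$ can neither leave the quadrant nor approach zero, and it exists for all $t\ge0$.

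For $x=\pi$ the equation is real. By \eqref{eq:Fsign}, $\partial_tV\ge(V-u(\pi))/V$ as long as $V>0$, so $V\ge u(\pi)$ for all $t\ge0$. For $\pi<x<2\pi$ the solution is $V(x,t)=\overline{V(2\pi-x,t)}$.

By smooth dependence on parameters, $V$ is smooth on $(0,2\pi)\times[0,\infty)$. Since $F$ is holomorphic, $Z=\partial_tV-i\partial_xV$ satisfies
\[
\partial_tZ=\frac{F}{V^2}Z,\qquad Z(x,0)=-\frac iu\big(\HT[u]+uu'\big)=0 .
\]
So $Z=0$ and $V$ is holomorphic. It is real for $t=0$, and Schwarz reflection extends it to $\Sigma$. The symmetries follow from those on the real axis.
\end{proof}

We use the following facts from \cite[Theorem 6.2 and Proposition 7.1]{SSV}. Let $g>0$ on $(0,\infty)$, with $g(0^+)$ finite. Then $g$ extends holomorphically to $\mathbb C\setminus(-\infty,0]$, with $\imag g\ge0$ in the upper half-plane, if and only if
\begin{equation}\label{eq:cbf}
g(z)=g(0^+)+\beta z+\int_{(0,\infty)}\frac z{z+\lambda}\,d\sigma(\lambda),
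\end{equation}
where $\beta\ge0$ and $\sigma$ is a nonnegative measure with $\int(1+\lambda)^{-1}d\sigma<\infty$. Such a $g$ is called a \emph{complete Bernstein function}, and $z/g(z)$ is then also one. By \eqref{eq:cbf}, a complete Bernstein function is concave and $g(z)/z$ is nonincreasing.

\begin{proposition}\label{prop:structure}
Every monotone solution has the following properties.
\begin{enumerate}
\item[(a)] $u(x)=u(0)+\sum_{n\ge1}a_n(1-\cos nx)$, with $a_n>0$ for all $n$ and $\sum a_n=c-u(0)$.
\item[(b)] $c>1$.
\item[(c)] $\mean{(1-\cos x)/u}\le 1/c<1$.
\item[(d)] $u(x)/\sin(x/2)$ is nonincreasing on $(0,\pi]$.
\end{enumerate}
\end{proposition}

\begin{proof}
The map $z=\sin^2(\zeta/2)$ sends $\Sigma$ onto $\mathbb C\setminus(-\infty,0]$, identifying only $\zeta$ with $2\pi-\zeta$. It sends $S$ onto the upper half-plane, and $(0,\pi]\cup\{\pi+it:t>0\}$ onto $(0,\infty)$. By Proposition~\ref{prop:cont} we can write $u=g(z)$, and both $g$ and $g^2$ are complete Bernstein functions. The monotonicity of $g(z)^2/z$ is (d).

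The growth bound gives $g(z)=\mathcal O(\log z)$ as $z\to+\infty$, so $\beta=0$ in \eqref{eq:cbf}. Also $\sigma\neq0$, since $u$ is not constant. For $\lambda=\sinh^2(\tau/2)$ with $\tau>0$, the series for the Poisson kernel gives
\[
\frac z{z+\lambda}=\frac{1-\cos x}{\cosh\tau-\cos x}=2\tanh\frac\tau2\sum_{n\ge1}e^{-n\tau}(1-\cos nx).
\]
Integrating with respect to $\sigma$ proves (a).

In terms of Fourier coefficients, the identity in \eqref{eq:bounds} says $(c-1)a_1=\frac12\sum_{n\ge1}a_na_{n+1}$. This proves (b).

Finally, $z=\sin^2(x/2)$ has mean $1/2$, and both $z/g$ and $g$ are concave. Two applications of Jensen's inequality give
\[
\mean{\frac{1-\cos x}{u}}=\mean{\frac{2z}{g(z)}}\le\frac1{g(1/2)}\le\frac1{\mean{g(z)}}=\frac1c .\qedhere
\]
\end{proof}

\section{Uniqueness and existence}\label{sec:unique}

The next lemma covers both the linearized equation ($\theta=0$) and the equation for the difference of two solutions ($\theta=1$).

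\begin{lemma}\label{lem:key}
Let $u$ be a monotone solution and $\theta\in\{0,1\}$. Let $w$ be real, even, H\"older continuous on $\T$ and $C^1$ on $(0,2\pi)$, with $w(0)=0$ and $(u+|w|)w^2=o(x)$ as $x\to0^+$. Suppose that
\begin{equation}\label{eq:diff}
\big(uw+\tfrac\theta2w^2\big)'=-\HT[w]\quad\text{on }(0,\pi),
\end{equation}
and that $m=u+\frac23\theta w$ is positive on $(0,\pi]$ with $\mean{(1-\cos x)/m}<1$. Then $w=0$.
\end{lemma}

\begin{proof}
The function $(w+i\HT[w])^2$ is H\"older continuous, has no negative Fourier modes, and has mean $\mean w^2$. This gives the classical identity
\[
\HT\big[2w\HT[w]\big]=\HT[w]^2-w^2+\mean w^2 .
\]
Both $w$ and $\HT[w]$ vanish at $x=0$. Evaluating there, we get
\begin{equation}\label{eq:cotlar}
-2\mean{w\,\HT[w]\cot\frac x2}=\mean w^2 .
\end{equation}

Next, note that
\[
2w\big(uw+\tfrac\theta2w^2\big)'=u'w^2+(mw^2)',\qquad\Big(\cot\frac x2\Big)'=-\frac1{1-\cos x}.
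\]
Multiply \eqref{eq:diff} by $2w\cot(x/2)$ and integrate by parts on $(\epsilon,\pi)$. The boundary term $mw^2\cot(x/2)$ vanishes at $\pi$ and tends to zero at $\epsilon$ as $\epsilon\to0$. By \eqref{eq:cotlar} and monotone convergence,
\[
\mean{u'w^2\cot\frac x2}+\mean{\frac{mw^2}{1-\cos x}}=\mean w^2 .
\]
Both terms on the left are nonnegative. Denote the second by $M$, which is thus finite. The Cauchy-Schwarz inequality gives
\[
M\le\mean w^2\le M\mean{\frac{1-\cos x}{m}} .
\]
Hence $M=0$ and $w=0$.
\end{proof}

\begin{proposition}\label{prop:unique}
Let $u$ be a monotone solution. Let $\tilde u\in C(\T)$ be an even solution of \eqref{eq:u} which is positive on $(0,2\pi)$ and satisfies
\[
\tilde u(0)=u(0),\qquad\mean{\frac{1-\cos x}{\tilde u}}\le1 .
\]
Then $\tilde u=u$. In particular, a monotone solution is determined by $u(0)$.
\end{proposition}

\begin{proof}
The difference $w=\tilde u-u$ satisfies \eqref{eq:diff} with $\theta=1$. We use Lemma~\ref{lem:reg}. If $u(0)>0$, then $w$ is smooth and $w^2=\mathcal O(x^2)$. If $u(0)=0$, then $u$ and $w$ are $\mathcal O(x^{2/5})$. In both cases $(u+|w|)w^2=o(x)$.

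Here $m=\frac13u+\frac23\tilde u$, so $1/m\le\frac13(1/u)+\frac23(1/\tilde u)$. Proposition~\ref{prop:structure}(c) gives $\mean{(1-\cos x)/m}<1$, and Lemma~\ref{lem:key} applies. The last assertion follows by applying Proposition~\ref{prop:structure}(c) to $\tilde u$.
\end{proof}

\begin{proposition}\label{prop:exist}
For every $\delta\in[0,1)$ there is a monotone solution $u_\delta$ with $u_\delta(0)=\delta$. With $u_1\equiv1$, the map $\delta\mapsto u_\delta\in C(\T)$ is continuous on $[0,1]$ and real analytic on $(0,1)$.
\end{proposition}

\begin{proof}
Let $E\subset[0,1)$ be the set of values $u(0)$ taken by monotone solutions. Let $X$ be the space of even $w\in C^{2,1/2}(\T)$ with $w(0)=0$, and let $Y$ be the space of odd functions in $C^{1,1/2}(\T)$. The function $u=\delta+w$ solves \eqref{eq:u} when the analytic map
\[
\mathcal F:\mathbb R\times X\to Y,\qquad\mathcal F(\delta,w)=(\delta+w)w'+\HT[w],
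\]
vanishes. Its derivative in $w$ is $h\mapsto(uh)'+\HT[h]$. If $u>0$ on $\T$, then $h\mapsto(uh)'$ is invertible, with inverse $q\mapsto u^{-1}\int_0^xq$, while $\HT:X\to Y$ is compact. So the derivative is Fredholm of index zero. We also note that
\begin{equation}\label{eq:open}
|h'(x)|\le\tfrac\pi2\|h''\|_\infty\sin x\qquad(h\in X,\ 0\le x\le\pi).
\end{equation}

\emph{The set $E\cap(0,1)$ is nonempty.} We recall the local bifurcation argument. We have $\mathcal F(\delta,0)=0$, and $D_w\mathcal F(\delta,0)$ maps $1-\cos nx$ to $(\delta n-1)\sin nx$. At $\delta=1$ the kernel is spanned by $1-\cos x$, and the range is the orthogonal complement of $\sin x$. Moreover $\partial_\delta D_w\mathcal F(1,0)[1-\cos x]=\sin x$ is not in the range. The Crandall-Rabinowitz theorem \cite{CR} gives zeros $(\delta(\epsilon),w_\epsilon)$ of $\mathcal F$ with $\delta(\epsilon)\to1$ and $w_\epsilon=\epsilon(1-\cos x)+o(\epsilon)$ in $X$. By \eqref{eq:open} they are monotone solutions for small $\epsilon>0$, and $\delta(\epsilon)<1$ by \eqref{eq:bounds}.

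\emph{The set $E\cap(0,1)$ is open.} Let $u$ be a monotone solution with $u(0)>0$. It is smooth. By Lemma~\ref{lem:key} with $\theta=0$ and Proposition~\ref{prop:structure}(c), the derivative of $\mathcal F$ at $u$ is injective, hence invertible. The analytic implicit function theorem gives an analytic curve of solutions through $u$, parametrized by $\delta$. By \eqref{eq:slope} and \eqref{eq:open}, the nearby solutions on this curve are monotone.

\emph{The set $E$ is closed in $[0,1)$.} Let $\delta_j\in E$ tend to $\delta\in[0,1]$. By \eqref{eq:bounds} and \eqref{eq:u}, the functions $u_{\delta_j}^2$ are bounded in $H^1(\T)$. A subsequence of $u_{\delta_j}$ therefore converges uniformly to an even solution $u$, nondecreasing on $[0,\pi]$, with $u(0)=\delta$ and $u(\pi)\ge1$. If $\delta<1$, then $u$ is nonconstant and $\delta\in E$. If $\delta=1$, then $u\equiv1$ by \eqref{eq:bounds}.

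It follows that $E=[0,1)$. By Proposition~\ref{prop:unique}, the limits in the last step do not depend on the subsequence, which proves continuity. For the same reason the local analytic curves coincide with $\delta\mapsto u_\delta$.
\end{proof}

\section{Convexity of the highest wave}\label{sec:convex}

In this section and the next, $u=u_0$. We will show that the real part of $u$ increases along the imaginary axis, and then apply the maximum principle.

By Proposition~\ref{prop:structure}(a), the restriction of $F$ to the imaginary axis is
\[
\Phi(t):=F(it)=\sum_{n\ge1}a_n(1-e^{-nt}).
\]
This function is positive, increasing and concave for $t>0$. Writing $(1-e^{-nt})/(1-e^{-t})$ as a geometric sum and using $\sum a_n=c>1$, we see that
\begin{equation}\label{eq:Phi}
\frac{\Phi(t)}{1-e^{-t}}\ \text{ is nonincreasing and greater than }1 .
\end{equation}
Also, $\mean{(1-\cos nx)/(1-\cos x)}=n$, and $u\ge u(\pi)\sin(x/2)$ by Proposition~\ref{prop:structure}(d). Hence
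\begin{equation}\label{eq:Phi0}
\lim_{t\to0^+}\frac{\Phi(t)}t=\sum_{n\ge1}na_n=\mean{\frac u{1-\cos x}}=\infty .
\end{equation}

\begin{lemma}\label{lem:axis}
The function $u$ extends continuously to $\overline S$. Write $u(it)=A(t)+iB(t)$. For $t>0$ we have $0<A<t$, $B>0$ and
\begin{gather}
\tfrac12(B^2-A^2)=\int_0^t(\Phi-A)\,ds,\label{eq:energy}\\
A'=1-\frac{\Phi A}{A^2+B^2},\qquad B'=\frac{\Phi B}{A^2+B^2}.\label{eq:AB}
\end{gather}
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:cont}, the holomorphic function $u^2$ has bounded derivative on bounded subsets of $S$. It therefore extends continuously to $\overline S$, with values in the closed upper half-plane. Its square root $u$ then extends as well, and $A,B\ge0$. Integrate \eqref{eq:ode} in $t$ and let $x\to0$. The real part gives \eqref{eq:energy}, and the imaginary part gives
\[
AB=\int_0^tB\,ds .
\]
Suppose that $B(t_1)=0$ for some $t_1>0$. Then $B=0$ on $[0,t_1]$, and there \eqref{eq:energy} becomes $\frac12A^2+\int_0^t\Phi=\int_0^tA$. This gives first $\max_{[0,t]}A\le2t$ and then $\int_0^t\Phi\le t^2$, contradicting \eqref{eq:Phi0}. So $B>0$ for $t>0$, and consequently $A>0$.

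Since $u(it)\ne0$, we can differentiate the integrated equation to obtain $\partial_tu=1-\Phi/u$, which is \eqref{eq:AB}. In particular $A'<1$, so $A<t$.
\end{proof}

\begin{lemma}\label{lem:A}
We have $A'(t)>0$ for all $t>0$.
\end{lemma}

\begin{proof}
By \eqref{eq:AB}, $A'$ has the sign of $D=A^2+B^2-\Phi A$. The concavity of $\Phi$, the bound $A<t$ and \eqref{eq:energy} give $B^2\ge t\Phi-t^2$. Therefore
\[
D\ge(t-A)(\Phi-t-A),
\]
which is positive for small $t$ by \eqref{eq:Phi0}.

Suppose that $D$ has a first zero $t_0>0$. Put
\[
A_0=A(t_0),\qquad\Phi_0=\Phi(t_0),\qquad T=\frac{B(t_0)^2}{A_0^2},\qquad\mu=1-\frac{t_0}{e^{t_0}-1}.
\]
Since $\frac{t_0}2\coth\frac{t_0}2\ge1$, we have $0<\mu\le t_0/2$. We also have $\mu<1$ and
\begin{equation}\label{eq:mu}
\frac{t_0}{1-e^{-t_0}}=1+t_0-\mu .
\end{equation}
The equation $D(t_0)=0$ means that $\Phi_0=A_0(1+T)$. At $t_0$ we have $A'=0$ and $B'=B/A$. The inequality $D'(t_0)\le0$ thus reads $2T\le\Phi'(t_0)$. By \eqref{eq:Phi},
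\begin{equation}\label{eq:T}
2T\le\Phi'(t_0)\le\frac{\Phi_0}{e^{t_0}-1}=\frac{(1-\mu)\Phi_0}{t_0}.
\end{equation}

On $[0,t_0]$ we have $A(t)\le\min(t,A_0)$ and, by \eqref{eq:Phi}, $\Phi(t)\ge\Phi_0(1-e^{-t})/(1-e^{-t_0})$. Inserting these bounds into \eqref{eq:energy} and using \eqref{eq:mu}, we obtain
\[
\tfrac12A_0^2(T-1)\ge A_0(1+T)(t_0-\mu)-A_0t_0+\tfrac12A_0^2 .
\]
After rearranging, and because $\mu\le t_0/2$ and $A_0<t_0$,
\[
A_0\le\mu+T\big(\mu+\tfrac12A_0-t_0\big)\le\mu .
\]
Together with \eqref{eq:T} this yields
\[
\Phi_0\le\mu+\mu T\le\mu+\tfrac14(1-\mu)\Phi_0,\qquad\text{that is,}\qquad\Phi_0\le\frac{4\mu}{3+\mu}.
\]
On the other hand, \eqref{eq:Phi} and \eqref{eq:mu} give $\Phi_0>t_0/(1+t_0-\mu)$. Comparing the two bounds, we find $3t_0(1-\mu)<4\mu(1-\mu)$. So $3t_0<4\mu$, which contradicts $\mu\le t_0/2$.
\end{proof}

\begin{proposition}\label{prop:convex}
We have $u''<0$ on $(0,2\pi)$.
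\end{proposition}

\begin{proof}
The function $W=\real u$ is harmonic in $\Sigma$, continuous on $\overline\Sigma$, even in $t$, and of at most linear growth. It equals $A(|t|)$ on both boundary lines. For $r>0$, consider $W(x,t+r)-W(x,t-r)$ in the half-strip $\Sigma\cap\{t>0\}$. It vanishes on the base and is nonnegative on the sides by Lemma~\ref{lem:A}. By the Phragm\'en-Lindel\"of principle it is nonnegative throughout.

Letting $r\to0$, we see that the harmonic function $\partial_tW$ is nonnegative in the half-strip. It vanishes for $t=0$, and it is not identically zero because $A$ is not constant. Hopf's lemma gives $\partial_t^2W(x,0)>0$, so $u''(x)=-\partial_t^2W(x,0)<0$.
\end{proof}

\section{Asymptotic expansion at the crest}\label{sec:asym}

Integrating \eqref{eq:u}, and using that $u$ is even with $u(0)=0$, we get
\[
\tfrac12u(x)^2=-\frac1\pi\int_0^\pi\log\bigg|1-\frac{\sin^2(x/2)}{\sin^2(y/2)}\bigg|\,u(y)\,dy .
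\]
For $0<x\le\pi$, define $\ell\ge0$ and $h$ by
\[
\sin\frac x2=e^{-\ell},\qquad u(x)=\frac2\pi e^{-\ell}h(\ell).
\]
The equation becomes
\begin{equation}\label{eq:h}
\tfrac12h(\ell)^2=\int_0^\infty k(\ell-\lambda)\frac{h(\lambda)}{\sqrt{1-e^{-2\lambda}}}\,d\lambda,\qquad k(r)=-e^{2r}\log|1-e^{-2r}| .
\end{equation}
The function $h$ is positive, and it is nondecreasing by Proposition~\ref{prop:structure}(d). The function $e^{-\ell}h$ is nonincreasing, because $u$ is monotone. Thus
\begin{equation}\label{eq:harnack}
h(0)\le h(\lambda)\le e^{|\lambda-\ell|}h(\ell)\qquad(\lambda,\ell\ge0).
\end{equation}

\begin{lemma}\label{lem:kernel}
Let $k_0=k-\mathbf 1_{(0,\infty)}$. Then $\int_{\mathbb R}|k_0(r)|e^{3|r|/2}\,dr<\infty$ and $\int_{\mathbb R}k_0=\frac12$. There is a constant $C_0$ such that, as $\ell\to\infty$,
\begin{equation}\label{eq:h2}
\tfrac12h^2=I+R+C_0+\mathcal O(e^{-\ell}),\qquad I(\ell)=\int_0^\ell h,\qquad R(\ell)=\int_0^\infty k_0(\ell-\lambda)h(\lambda)\,d\lambda .
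\end{equation}
\end{lemma}

\begin{proof}
The function $k_0$ has a logarithmic singularity at $0$ and is $\mathcal O(|r|e^{-2|r|})$ for $|r|\ge1$. This gives the first claim. The substitution $\xi=e^{-2r}$ gives, for $\ell>0$,
\[
\int_{-\infty}^\ell k(r)\,dr=\frac12\Big[\frac{1-\xi}{\xi}\log|1-\xi|+\log\xi\Big]_{\xi=e^{-2\ell}}^{\infty}=\ell+\frac12+o(1),
\]
so $\int k_0=\frac12$.

Let $p(\lambda)=h(\lambda)\big((1-e^{-2\lambda})^{-1/2}-1\big)$. By \eqref{eq:harnack}, $0\le p(\lambda)\le Ce^{-\lambda}(1+\lambda^{-1/2})$. Hence
\[
\int_0^\infty k(\ell-\lambda)p(\lambda)\,d\lambda=\int_0^\infty p+\mathcal O(e^{-\ell}),
\]
and \eqref{eq:h2} follows from \eqref{eq:h}.
\end{proof}

\begin{proposition}\label{prop:asym}
There are a constant $b_0$ and polynomials $p_j$, with $p_1(y)=(y+2b_0)/4$, such that for every $N\ge0$
\begin{equation}\label{eq:exp}
h(\ell)=h_N(\ell)+o(\ell^{-N}),\qquad h_N(\ell)=\ell+\frac12\log\ell+b_0+\sum_{j=1}^N\frac{p_j(\log\ell)}{\ell^j}.
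\end{equation}
\end{proposition}

\begin{proof}
\emph{The case $N=0$.} Let $J=\sqrt{2I}$, which tends to infinity. By \eqref{eq:harnack} and Lemma~\ref{lem:kernel}, $R=\mathcal O(h)$. So $h^2=J^2+\mathcal O(h)$, and therefore $h=J+\mathcal O(1)$. It follows that $J'=h/J\to1$. Hence $J\sim\ell$ and
\begin{equation}\label{eq:lip}
|h(\lambda)-h(\ell)|\le C(1+|\lambda-\ell|)\qquad(\lambda,\ell\ge0).
\end{equation}
This improves the estimate of $R$ to $R=\frac12h+\mathcal O(1)$. Now \eqref{eq:h2} gives $(h-\frac12)^2=J^2+\mathcal O(1)$, that is,
\[
h=J+\frac12+\mathcal O(\ell^{-1}),\qquad J'=1+\frac1{2J}+\mathcal O(\ell^{-2}).
\]
Thus $(J-\frac12\log J)'=1+\mathcal O(\ell^{-2})$, and $J-\frac12\log J-\ell$ has a finite limit. Since $J\sim\ell$, this proves \eqref{eq:exp} for $N=0$.

\emph{The inductive step.} Assume \eqref{eq:exp} for some $N\ge0$. By \eqref{eq:lip} and Lemma~\ref{lem:kernel},
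\[
R-\tfrac12h=\int_{|r|\le\ell/2}k_0(r)\big(h(\ell-r)-h(\ell)\big)\,dr+\mathcal O(e^{-\ell/2}).
\]
Replacing $h$ by $h_N$ in the integral produces an error $o(\ell^{-N})$. We have $h_N^{(i)}=\mathcal O(\ell^{-i})$ for $i\ge2$. Taylor's formula and \eqref{eq:h2} therefore give
\[
\tfrac12\big(h-\tfrac12\big)^2=I+Q+o(\ell^{-N}),\qquad
Q=C_0+\frac18+\sum_{i=1}^{N+1}\frac{(-1)^i}{i!}\,h_N^{(i)}(\ell)\int_{\mathbb R}r^ik_0(r)\,dr .
\]
Here $Q$ is bounded and $Q'=\mathcal O(\ell^{-2})$. For large $\ell$, set $Y=\frac12+\sqrt{2(I+Q)}$. Then
\[
h=Y+o(\ell^{-N-1}),\qquad\big(Y-\tfrac12\big)Y'=h+Q' .
\]
Dividing the second relation by $Y$, we obtain
\[
\big(Y-\tfrac12\log Y\big)'=1+\frac{Q'}{h_N}+o(\ell^{-N-2}).
\]
To any prescribed order, $Q'/h_N$ can be expanded in terms $(\log\ell)^q\ell^{-j}$ with integers $q\ge0$ and $j\ge3$. We integrate and use $\log Y=\log h_N+o(\ell^{-N-1})$. For a constant $b_1$ and polynomials $q_j$, this gives
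\[
h=\ell+\frac12\log h_N+b_1+\sum_{j=2}^{N+1}\frac{q_j(\log\ell)}{\ell^j}+o(\ell^{-N-1}).
\]
Expanding $\log h_N=\log\ell+\log(h_N/\ell)$ yields an expansion of the form \eqref{eq:exp} to order $N+1$. Its terms up to order $N$ must agree with those of $h_N$. For $N=0$, the new term is $\frac12(\frac12\log\ell+b_0)/\ell$, which identifies $p_1$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:same}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $c_\delta=\mean{u_\delta}$ and $\varphi_\delta=c_\delta-u_\delta$. Parts 1 and 2 follow from Lemmas~\ref{lem:reg} and~\ref{lem:apriori} and Propositions~\ref{prop:unique} and~\ref{prop:exist}. For small $\epsilon>0$ the waves on the local branch are monotone, so by uniqueness they lie on this curve. Part 3 follows from Propositions~\ref{prop:cont} and~\ref{prop:convex}.

For part 4, note that
\[
\ell=L+\log2+\mathcal O(x^2),\qquad u_0(x)=\frac{|x|}\pi\,h(\ell)\big(1+\mathcal O(x^2)\big).
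\]
Substituting in \eqref{eq:exp} and expanding in $L$ gives the result, with $b=b_0+\log2$ and $P_1(y)=p_1(y)+\frac12\log2=(y+2b)/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:same}]
We use the following consequence of \cite[Proposition 2.2, Lemmas 7.1--7.3 and Section 8]{DGS}. The wave constructed there is $c-\tilde u$, where $\tilde u$ is an even bounded solution of \eqref{eq:u} which on $(0,\pi]$ has the form
\[
\tilde u=u_{\mathrm{ap}}+\rho v,\qquad\rho(x)=x\sqrt{\log(1+1/x)} .
\]
The function $u_{\mathrm{ap}}$ is continuous, vanishes at $0$ and is positive for small $x>0$. In the notation of that paper,
\[
\sup_{(0,\pi]}\Big|\frac\rho{2u_{\mathrm{ap}}}\Big|=n_0\le0.53682,\qquad
\|v\|_\infty\le\frac{2\delta_0}{1-D_0+\sqrt{(1-D_0)^2-4\delta_0n_0}},
\]
where $\delta_0\le8.4976\cdot10^{-4}$ and $D_0\le0.94589$.

These bounds give $u_{\mathrm{ap}}\ge0.93\rho$ and $\|v\|_\infty\le0.04$, so $\tilde u\ge0.89\rho$. Since $\tilde u\ge0$ and $\tilde u^2$ is continuous by \eqref{eq:u}, the function $\tilde u$ is continuous, and $\tilde u(0)=0$. Let
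\[
K=\int_0^\pi\frac{1-\cos x}x\,dx\le\frac{\pi^2}4-\frac{\pi^4}{96}+\frac{\pi^6}{4320}<1.7 .
\]
The inequality $\log(1+1/x)\ge1/(x+\frac12)$ and the Cauchy-Schwarz inequality give
\[
\int_0^\pi\frac{1-\cos x}{\rho}\,dx\le\int_0^\pi\frac{1-\cos x}{x}\sqrt{x+\tfrac12}\;dx\le\sqrt{K\big(\pi+\tfrac K2\big)}<\sqrt{6.8}<0.89\pi .
\]
Hence $\mean{(1-\cos x)/\tilde u}<1$, and Proposition~\ref{prop:unique} shows that $\tilde u=u_0$.
\end{proof}

\end{document}
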